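**A SHARP CRITERION FOR CHAOS SYNCHRONIZATION IN JOSEPHSON JUNCTION CHAINS WITH ARBITRARY TIME DELAYS**

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We prove that a chain of RC-shunted Josephson junctions with one-way delayed resistive coupling can synchronize exactly, from almost every initial state of the driven junctions, for any length and any delays. The drive phases must be matched to the delays. It then suffices that the time average of cos φ in the first junction exceed an explicit function of the total damping. This threshold is optimal over all drive waveforms. A second criterion covers weak coupling, and we construct strange attractors of the sinusoidally driven junction to which both criteria apply.

Key words: Josephson junctions; chaos synchronization; time delay; almost global stability

PACS numbers: 05.45.Xt, 74.50.+r, 74.81.Fa

## I. INTRODUCTION

A chaotic oscillator can force a copy of itself to follow its motion [1]. Driven Josephson junctions are a standard example of chaos [2]. Synchronizing them is attractive because one junction radiates little, whereas the power of $N$ coherent ones scales as $N^2$. In an extended array, however, the coupling signals arrive late.

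Shahverdiev, Hashimova, Bayramov and Nuriev [3] simulated chains of three and nine junctions with one-way delayed resistive coupling. They found approximate synchronization at short delays and a rapid loss of correlation at longer ones. For mutual resistive coupling, intermittent synchronization was reported in [4], and a necessary stability condition with delay was derived in [5].

Rigorous results address other questions. The criterion of [6] concerns linear stability. Active control [7] and global Lyapunov criteria [8] use feedback of the phase error, which a resistor does not supply. The recent work [9] finds a one-dimensional attractor in one-way chains of overdamped, phase-coupled junctions. We know of no earlier proof that the chain of [3] synchronizes chaotically from almost every initial state.

In this paper we give such a proof, with an optimal threshold that depends neither on $N$ nor on the delays. The main step is an inequality for three solutions of the same forced pendulum equation. It is an inertial substitute for the cross-ratio invariants of overdamped junctions [10]. We also borrow the invariant cone of the strongly damped pendulum [11], the removal of delays by time shifts [12], and the description of a strongly driven junction by kicks [13].

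## II. CHAOS SYNCHRONIZATION IN A UNIDIRECTIONAL CHAIN OF RC-SHUNTED JUNCTIONS

The dimensionless model of [3], written for $N$ junctions, is

$$\ddot\phi_1+\beta\dot\phi_1+\sin\phi_1=I_1(t),\tag{1}$$

$$\ddot\phi_k+\beta\dot\phi_k+\sin\phi_k=I_k(t)-\alpha_k\big(\dot\phi_k(t)-\dot\phi_{k-1}(t-\tau_k)\big),\quad k=2,\dots,N.\tag{2}$$

Here $\beta>0$ is the damping, $\alpha_k>0$ are the couplings, $\tau_k\ge0$ are the delays, and $\psi_k=\dot\phi_k$ are the voltages. The currents $I_k$, and the voltage histories for $t<0$, are arbitrary fixed bounded continuous functions. Put $\gamma_k=\beta+\alpha_k$, $T_1=0$ and $T_k=\tau_2+\dots+\tau_k$.

The chain *synchronizes* if, for every $k$,

$$\phi_k(t+T_k)-\phi_1(t)\to0 \pmod{2\pi},\qquad \psi_k(t+T_k)-\psi_1(t)\to0$$

exponentially fast. The correlation coefficient $C(\Delta t)$ of $\psi_1$ and $\psi_k$ used in [3] then equals 1 at $\Delta t=T_k$. The sum of the delay-compensated voltages has $N^2$ times the power of $\psi_1$.

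The drives are *matched* if

$$I_k(t+T_k)=I_1(t).\tag{3}$$

For $I_k=i_{dc}+i_0\cos(\Omega t+\theta_k)$ this means $\theta_k=\theta_{k-1}-\Omega\tau_k \pmod{2\pi}$. For such drives matching is necessary: by (1) and (2), synchronization makes the integral of $I_k(t+T_k)-I_1(t)$ over any window of fixed length tend to zero.

For a bounded function $f$, let $\langle f\rangle$ be the supremum of the numbers $c$ such that

$$\int_s^t f\ge c(t-s)-o(t)\quad\text{uniformly in }0\le s\le t.\tag{4}$$

This is the ordinary time average whenever that average exists. For $\gamma\ge2$ define

$$a=\frac{\gamma-\sqrt{\gamma^2-4}}2,\qquad b=\frac{\sqrt{\gamma^2+4}-\gamma}2,\qquad \kappa(\gamma)=ab=\frac{a-b}{a+b}.$$

The last equality follows from $\gamma=a+1/a=1/b-b$. The function $\kappa$ decreases from $\kappa(2)=\sqrt2-1$ and behaves as $\gamma^{-2}$ for large $\gamma$.

We use two conditions on a phase $x(t)$ and a damping $\gamma$:

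**(A)** $\gamma\ge2$ and $\langle\cos x\rangle>\kappa(\gamma)$.

**(B)** $\limsup_{t\to\infty}|G|<\gamma/8$ and $\langle\cos x-30|G|^2\rangle>0$, where $G(t)=\int_0^te^{-\gamma(t-s)+ix(s)}ds$.

**Theorem 1.** *Let $N$ and the delays be arbitrary, and assume (3).*

*(a) If $\phi_1$ satisfies (A) or (B) for each $\gamma_k$, the chain synchronizes for Lebesgue-almost all initial values $(\phi_k(0),\psi_k(0))_{k\ge2}$.*

*(b) If $\gamma_2\ge2$ and $\langle-\cos\phi_1\rangle>\kappa(\gamma_2)$, it synchronizes only for a set of initial values of measure zero.*

Thus, when the time average $c$ of $\cos\phi_1$ exists and is nonzero, its sign decides whether strong coupling synchronizes the chain. For $0<c\le\sqrt2-1$, condition (A) reads

$$\beta+\alpha_k>\frac{1+c^2}{\sqrt{c(1-c^2)}}.$$

For larger $c$ it reads $\beta+\alpha_k\ge2$. Neither constant in (A) can be improved.

**Theorem 2.** *Let $N=2$ and $\gamma=\gamma_2$. Suppose that $\gamma\ge2$ and $c<\kappa(\gamma)$, or that $\gamma<2$ and $c<1$. There are smooth periodic matched drives and a periodic solution $\phi_1$ with $\langle\cos\phi_1\rangle>c$ for which a nonempty open set of initial values does not synchronize.*

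The criteria are met by observable chaos under sinusoidal drive. We say that (A) or (B) holds *uniformly* if it holds with a constant in place of $o(t)$ in (4).

**Theorem 3.** *For every $\alpha_0>0$ there are $\beta,\Omega,i_0,\theta_1$ and a positive-measure set of biases $i_{dc}$ with the following properties.*

*The period map of (1) has an ergodic Sinai–Ruelle–Bowen (SRB) measure with a positive Lyapunov exponent. A set of initial states of positive area is generic for this measure. The trajectories from this set satisfy (B) uniformly for each $\gamma\ge\alpha_0$, and (A) uniformly for each sufficiently large $\gamma$.*

*Consequently every matched chain with all $\alpha_k\ge\alpha_0$ synchronizes to these chaotic trajectories from almost every initial state of junctions $2,\dots,N$.*

Small errors in the matching do little harm.

**Corollary.** *Suppose that $\phi_1$ satisfies (A) or (B) uniformly for each $\gamma_k$, and that $|I_k(t+T_k)-I_1(t)|\le\varepsilon$ with $\varepsilon$ small enough. Then, for almost all initial values,*

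$$\limsup_{t\to\infty}|\psi_k(t+T_k)-\psi_1(t)|\le K\varepsilon .$$

*The constant $K$ and the admissible $\varepsilon$ may depend on $N$, but not on the delays.*

## III. ANALYTICAL DERIVATIONS

First we study the single equation

$$\ddot x+\gamma\dot x+\sin x=F(t),\tag{5}$$

with $F$ continuous and with a reference solution $x_0$ satisfying (A) or (B). For two solutions $x,y$ write

$$\delta=x-y,\qquad S=\sin(\delta/2),\qquad \sigma=\cos(\delta/2),\qquad D=|S|.$$

The letter $K$ denotes constants, and derivatives of absolute values are right derivatives.

In case (A) put $h_x=\gamma^{-1}\cos x$, $E=0$ and $E_1=\kappa/\gamma$. Call the pair $x,y$ *slow* at a given time if $D>0$ and $|\dot\delta|\le2D$.

In case (B) form $G$ from $x_0$, and consider only times after which $|G|\le\gamma/8$. Put

$$h_x=\mathrm{Re}\big(Ge^{i(x-x_0)}\big),\qquad E=E_1=10|G|^2/\gamma,$$

$$v_x=\dot x-\dot x_0+\mathrm{Im}\big(G(e^{i(x-x_0)}-1)\big).$$

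Call the pair *slow* if $D>0$, $|v_x|,|v_y|\le\gamma/8$ and $|v_x-v_y|\le\gamma D/2$.

Write $h_0$ for $h_{x_0}$. Since $\dot G+\gamma G=e^{ix_0}$ and $G$ is bounded, in both cases

$$\langle h_0-2E-E_1\rangle>0.\tag{6}$$

**Lemma 1.** *If a pair is never slow, then $D$ and $\dot\delta$ tend to zero exponentially. If it is slow at time $s$, then for $t\ge s$ it stays slow, $|\dot\delta|\le KD$, and*

$$\ln\frac{D(t)}{D(s)}\le K+\int_s^t\Big(E-\frac{h_x+h_y}2\Big),\tag{7}$$

$$\int_0^t\Big(E_1+\frac{h_x+h_y}2\Big)\ge-o(t).\tag{8}$$

*Here $K$ depends only on $\gamma$. In case (A) only the assumption $\gamma\ge2$ is needed.*

*Proof in case (A).* We have $\ddot\delta+\gamma\dot\delta+2Sf=0$ with $f=\cos\frac{x+y}2$. If the pair is never slow, then $2D\le|\dot\delta|$ at all times. Hence $\frac d{dt}\dot\delta^2\le-2(\gamma-1)\dot\delta^2$, which proves the first claim.

For a slow pair put $u=\dot\delta/(2S)$ and $w=\sigma u=\frac d{dt}\ln D$. Then

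$$\dot u=-\sigma u^2-\gamma u-f,\qquad \dot\sigma=-S^2u .$$

Thus $\frac d{dt}|u|\le(|u|-1)^2$, and by comparison $|u|\le1$ persists. Since $|w|\le1$, $D$ stays positive. Using $2\sigma f=\cos x+\cos y$ we obtain the identity

$$\dot w+\gamma w=-u^2-\tfrac12(\cos x+\cos y).\tag{9}$$

Dropping $-u^2$ and integrating gives (7).

For (8) put $d=a-b\in(0,1)$ and $Q=u^2+d\sigma u-\kappa$. We claim that

$$\dot Q\le-Q^2/2\quad\text{whenever }Q>0.\tag{10}$$

Adding $2\pi$ to $x$ reverses the signs of $u,\sigma,S,f$ and preserves $Q$. So we may assume $u\ge0$ at the instant considered. Factor $Q=(u-u_+)(u-u_-)$. Because $|\sigma|\le1$, both $u_+$ and $-u_-$ lie in $[b,a]$.

Let $H(u)=\sigma u^2+\gamma u-1$, so that $\dot u\le-H(u)$. From $\sigma u_+=(\kappa-u_+^2)/d$ we get

$$H(u_+)=u_+(\kappa-u_+^2)/d+\gamma u_+-1 .$$

The right side is concave in $u_+>0$ and vanishes at $b$ and at $a$. Therefore $H(u_+)\ge0$. If $Q>0$, then $u_+<u\le1$, and

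$$H(u)\ge(u-u_+)(2-u-u_+)\ge(u-u_+)^2 .$$

Also $2u+d\sigma\ge u-u_-$ and $0<u-u_-\le2$. Hence

$$\dot Q=(2u+d\sigma)\dot u-dS^2u^2\le-(u-u_-)(u-u_+)^2\le-Q^2/2 .$$

This proves (10), and so $\limsup Q\le0$. Now rewrite (9) as

$$\kappa+\tfrac12(\cos x+\cos y)=-\dot w-(\gamma-d)\tfrac d{dt}\ln D-Q .$$

Integration gives (8), because $|w|\le1$ and $D\le1$.

*Proof in case (B).* Differentiation gives $\dot v_x+\gamma v_x=h_x(\dot x-\dot x_0)$, and $|\dot x-\dot x_0|\le|v_x|+2|G|$. Hence

$$\tfrac d{dt}|v_x|\le-(\gamma-|G|)|v_x|+2|G|^2.\tag{11}$$

Every solution therefore enters the strip $|v_x|\le\gamma/8$ and stays there.

Let $V=v_x-v_y$. Then

$$\dot\delta=V-2S\,\mathrm{Re}\big(Ge^{i((x+y)/2-x_0)}\big),\qquad |h_x-h_y|\le2D|G|.\tag{12}$$

Since $\dot V+\gamma V=h_x\dot\delta+(h_x-h_y)(\dot y-\dot x_0)$, it follows that

$$|\dot V+\gamma V|\le|G||V|+2D|G|\big(|v_y|+3|G|\big).\tag{13}$$

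If the pair is never slow, then eventually $D\le2|V|/\gamma$. Inequality (13) gives $\frac d{dt}|V|\le-\frac58\gamma|V|$, which proves the first claim.

For a slow pair put $U=V/(2S)$. By (12) and (13),

$$\tfrac d{dt}\ln D=\sigma U-\tfrac12(h_x+h_y),\tag{14}$$

$$\tfrac d{dt}|U|\le-\big(\gamma-|U|-2|G|\big)|U|+|G|\big(|v_y|+3|G|\big).$$

The last expression is negative at $|U|=\gamma/4$, so the pair stays slow. Adding (11) for $y$ gives

$$\tfrac d{dt}\big(|U|+|v_y|\big)\le-\tfrac\gamma2\big(|U|+|v_y|\big)+5|G|^2 .$$

Thus $\int_s^t|U|\le\frac34+\int_s^tE$. Together with (14) and $D\le1$, this gives (7) and (8). ∎

Next we need local stability. Let $\Phi(t,s)$ be the propagator of (5) linearized about $x_0$. Displace the state of $x_0$ at time $s$ by a small multiple of $(1,\pm\min\{1/2,\gamma/10\})$. The displaced solution forms a slow pair with $x_0$. Letting the displacement tend to zero in Lemma 1 gives

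$$\|\Phi(t,s)\|\le K\exp\int_s^t(E-h_0).$$

By (6) there is therefore $\lambda>0$ such that, for every $\epsilon>0$,

$$\|\Phi(t,s)\|\le K_\epsilon e^{-\lambda(t-s)+\epsilon s}.\tag{15}$$

If (A) or (B) holds uniformly, (15) also holds with $\epsilon=0$.

**Lemma 2.** *Let $0<\nu<\lambda$ and $M>0$, and add to $F$ a term bounded by $Me^{-\nu t}$. If $T$ is large enough, any solution whose state at time $T$ is within $Me^{-\nu T}$ of that of $x_0$ stays within $e^{-\nu t/2}$ of it for $t\ge T$.*

*Proof.* While the asserted bound holds, the nonlinear remainder is at most $e^{-\nu t}$. Variation of constants and (15) with $\epsilon=\nu/4$ then bound the distance by $Ke^{-3\nu t/4}$, with $K$ independent of $T$. For large $T$ this is strictly below $e^{-\nu t/2}$, so the bound never fails. ∎

**Lemma 3.** *Almost every solution of (5) converges exponentially to $x_0$ in velocity and in phase modulo $2\pi$.*

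*Proof.* Let $x,y$ be two solutions that do not converge in this way. By Lemma 1, each eventually forms a slow pair with $x_0$. Denote the corresponding distances by $D_x$ and $D_y$.

Suppose that the pair $x,y$ is also slow at some time. Add (7) for the pairs $x,x_0$ and $y,x_0$, and use (8) for $x,y$. This gives

$$\ln(D_xD_y)\le o(t)-\int_0^t(h_0-2E-E_1).$$

By (6) the right side is eventually below $-2\nu t$ for some $\nu\in(0,\lambda)$. So at every large time $T$, one of $x,y$ has its state within $Ke^{-\nu T}$ of that of $x_0$, modulo $2\pi$. By Lemma 2 it converges, a contradiction. Hence two nonconvergent solutions are never slow.

In case (A), two states with equal velocity and different phases modulo $2\pi$ are slow. So each line of constant velocity contains at most one nonconvergent state modulo $2\pi$. The nonconvergent states form a Borel set, which has zero area by Fubini's theorem.

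In case (B), apply the same argument at each integer time to the curves $v_x=\text{const}$ in the strip $|v_x|\le\gamma/8$. Every solution eventually lies in this strip, and the flow maps are diffeomorphisms. So the nonconvergent initial states form a countable union of null sets. ∎

*Proof of Theorem 1.* Put $x_k(t)=\phi_k(t+T_k)$. By (3),

$$\ddot x_k+\gamma_k\dot x_k+\sin x_k=I_1+\alpha_k\dot x_{k-1},\qquad t\ge0.\tag{16}$$

The phase $\phi_1$ solves the same equation with $\dot\phi_1$ in place of $\dot x_{k-1}$.

Suppose that $x_{k-1}$ converges exponentially to $\phi_1$, as it trivially does for $k=2$. Lemma 2 supplies one solution of (16) that also converges exponentially to $\phi_1$. This solution inherits (A) or (B), because the changes in $\cos x$ and $G$ tend to zero. By Lemma 3 it attracts almost every solution of (16).

For fixed upstream data, the map $(\phi_k,\psi_k)(0)\mapsto(x_k,\dot x_k)(0)$ is a diffeomorphism. Induction on $k$ and Fubini's theorem prove (a).

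For (b), take two solutions of (16) with $k=2$ that both converge to $\phi_1$. They violate (8) of case (A), so they are never slow. Each line of constant velocity thus contains at most one synchronizing state modulo $2\pi$. ∎

*Proof of the Corollary.* Repeat the induction. At step $k$ the forcing eventually differs by $O(\varepsilon)$ from the one for which $\phi_1$ is a solution. By (15) with $\epsilon=0$ and the argument of Lemma 2, the solution started from the state of $\phi_1$ at a late time stays within $O(\varepsilon)$ of it. This solution still satisfies the strict inequalities in (A) or (B), so Lemma 3 applies. ∎

For the equal drive phases used in [3], one may take $\varepsilon=|i_0|\Omega T_N$. As $\dot\psi_1$ is bounded, the Corollary gives $\limsup|\psi_k(t)-\psi_1(t)|=O(T_N)$. Under its hypotheses, and if $\psi_1$ has positive variance, it follows that $1-C(0)=O(T_N^2)$ for short delays.

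*Proof of Theorem 2.* The error $\zeta=x_2-\phi_1$ obeys

$$\ddot\zeta+\gamma\dot\zeta+\sin(\phi_1+\zeta)-\sin\phi_1=0.\tag{17}$$

First let $\phi_1$ be the periodic step function equal to $0$ for a time $t_1$ and to $\pi$ for a time $t_2$. Then $\langle\cos\phi_1\rangle=(t_1-t_2)/(t_1+t_2)$, and $\zeta=\pi$ is an equilibrium. Its linearization is $\ddot\xi+\gamma\dot\xi-\xi=0$ on the first interval and $\ddot\xi+\gamma\dot\xi+\xi=0$ on the second.

If $\gamma\ge2$, the monodromy matrix has norm at most $K(1+t_2)e^{bt_1-at_2}$. Fix $t_1/t_2$ slightly below $a/b$ and take both times large. Then $\zeta=\pi$ is attracting, while the average is as close as we wish to $(a-b)/(a+b)=\kappa$.

If $\gamma<2$, put $\omega=\sqrt{1-\gamma^2/4}$. The trace of the monodromy matrix is positive at $t_2=0$. It is negative at $t_2=\pi/\omega$, where the second propagator is a negative multiple of the identity. Choose $t_2$ in between so that the trace vanishes. Both multipliers then have modulus $e^{-\gamma(t_1+t_2)/2}<1$, and the average tends to 1 as $t_1\to\infty$.

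Now smooth the jumps of $\phi_1$ over short intervals and define $I_1$ by (1). The average changes arbitrarily little, and so does the period map of (17) in $C^1$ near $(\pi,0)$. The attracting fixed point persists, and its open basin does not synchronize. ∎

Finally we construct the chaotic trajectories, using two published results.

- Berger [14] proved that if $P:\mathbb R^3\to\mathbb R^2$ is sufficiently $C^2$-small, then $(X,Y)\mapsto(X^2+\mu,0)+P(X,Y,\mu)$ has an ergodic hyperbolic SRB measure, with a positive exponent, for a positive-measure set of $\mu\ge-2$.
- For an ergodic hyperbolic SRB measure of a $C^2$ diffeomorphism, the stable manifolds of its generic points fill a set of positive volume [15].

*Proof of Theorem 3.* Take constants $L>2$, $m>0$, $\chi$ and $j$, and a large integer $n$. Set

$$R=2\pi n+\chi+\tfrac\pi4,\qquad \Omega^{-2}=mL\sqrt{R/2\pi},\qquad \beta=m\Omega,$$

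$$I_1=m\Omega^2j/\pi-R\Omega^2(\cos\Omega t+m\sin\Omega t).$$

This drive is sinusoidal, and $j$ affects only $i_{dc}$. Put $s=\Omega t$ and $\phi_1=z+R\cos s$, and let a prime denote $d/ds$. On the period $-\pi/2\le s\le3\pi/2$, equation (1) becomes

$$z'=mq+j/\pi,\qquad q'=-mq-L\,\mathrm{Im}(e^{iz}W_n'),$$

$$W_n(s)=\sqrt{R/2\pi}\int_{-\pi/2}^se^{iR\cos r}dr .$$

By van der Corput's lemma, the $W_n$ are uniformly bounded. By stationary phase, they converge to the step function with jumps $e^{i\chi}$ at $s=0$ and $e^{-i\chi}$ at $s=\pi$, uniformly away from these points.

The variable $p=q+L\,\mathrm{Im}(e^{iz}W_n)$ satisfies $p'=-mq+L\,\mathrm{Re}(e^{iz}W_n)z'$. The vector field for $(z,p)$ is thus polynomial in $W_n$, smooth in $(z,p,j)$, and of linear growth in $p$. Since $W_n$ converges boundedly and in $L^1$, Gronwall's inequality applies to the equations and their first two variations. It shows that the period maps converge as $n\to\infty$, in $C^2$ on compact sets of states and of $j$.

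In the limit, $q$ jumps by $-L\sin\xi$ at $s=0$ and by $-L\sin\eta$ at $s=\pi$, where $\xi=z(0)+\chi$ and $\eta=z(\pi)-\chi$. Between the kicks $q'=-mq$. The limiting values $(\xi,q)$ just before the first kick are an invertible affine function of the state at $s=-\pi/2$. We use that function as coordinates for all $n$. With $\rho=e^{-m\pi}$, the limit map is

$$\eta=\xi+(1-\rho)(q-L\sin\xi)+j-2\chi,\qquad \tilde q=\rho(q-L\sin\xi),$$

$$\xi_+=\eta+(1-\rho)(\tilde q-L\sin\eta)+j+2\chi,\qquad q_+=\rho(\tilde q-L\sin\eta).$$

Let $g(\xi)=\xi-L\sin\xi$, which has a critical point at $\xi_c=\arccos(1/L)$. Define $j_0$ and $\chi$ by $j_0+2\chi=\xi_c$ and $j_0-2\chi=-g(\xi_c)$. Rescale by

$$\xi=\xi_c+\ell X,\qquad q=\frac{\ell Y}{L^2},\qquad j=j_0+\frac{\ell\mu}{2-L},\qquad \ell=\frac{2}{(1-L)\sqrt{L^2-1}}.$$

At $\rho=0$, Taylor expansion for large $L$ gives

$$\eta=\frac{\ell X^2}{1-L}+\frac{\ell\mu}{2-L}+O(L^{-4}),\qquad g(\eta)=(1-L)\eta+O(L^{-8}).$$

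Hence $X_+=X^2+\mu+O(1/L)$ and $Y_+=0$. These estimates hold for bounded complex $X,Y,\mu$, and therefore in $C^2$.

Fix $L$ large and then $m$ large. For all large $n$ the true period map is then as $C^2$-close as required to $(X^2+\mu,0)$ on the box $|X|,|Y|,|\mu|\le5$. We can also arrange that $\cos\xi+\cos\eta>1/2$ on this box.

Cut off the perturbation, leaving it unchanged on the box of size 4, and apply Berger's theorem. Orbits of the modified map escape to infinity if $|X|\ge3$ or $\mu\ge1$, and $|Y_+|<1$ always. The SRB measure is therefore supported in the interior of the smaller box, where the map is the true period map. By [15], a set of positive area consists of generic orbits that eventually remain in that box.

It remains to check (A) and (B) on such an orbit. Let $Z(s)=\sqrt{R/2\pi}\int^s e^{i\phi_1}ds$, so that $e^{i\phi_1}dt=L\beta\,dZ$. Within one period, the increment of $Z$ is

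$$\int e^{iz}dW_n=e^{iz}W_n-i\int z'e^{iz}W_n\,ds .$$

It is uniformly bounded, and it converges to the step function with jumps $e^{i\xi}$ and $e^{i\eta}$. The convergence is uniform over the box and away from the kicks. So for large $n$, the mean of $\cos\phi_1$ over each period is at least

$$\frac{\Omega}{2\pi}\cdot\frac{L\beta}2=\frac{L\beta^2}{4\pi m}.\tag{18}$$

This gives (A) uniformly for all sufficiently large $\gamma$.

For (B), hold $Z$ constant before the orbit settles in the box. Up to an exponentially decaying term, integration by parts gives

$$G=L\beta\int_0^\infty e^{-r}\big[Z(s)-Z(s-\Omega r/\gamma)\big]dr .$$

The bracket is bounded by $K(1+\Omega r/\gamma)$. As $n\to\infty$, both $\beta$ and $\Omega/\gamma$ tend to zero, uniformly for $\gamma\ge\alpha_0$. Thus $G/\beta$ is bounded and tends to zero uniformly away from the kicks. It follows that $\limsup|G|=O(\beta)$, and that the mean of $|G|^2$ over each late period is $o(\beta^2)$. Comparison with (18) shows that, for one sufficiently large $n$, (B) holds uniformly for every $\gamma\ge\alpha_0$. ∎

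## IV. CONCLUSIONS

The approximate, short-delay synchronization simulated in [3] has an exact counterpart for every chain length and all delays. With matched drives and $\beta+\alpha_k\ge2$, the condition $\langle\cos\phi_1\rangle>\kappa(\beta+\alpha_k)$ guarantees it from almost every initial state, and no smaller threshold works for all waveforms. Sinusoidally driven junctions have strange attractors that meet this condition. Suitable attractors also synchronize at any prescribed positive coupling.

These attractors are small and occur at weak damping under a strong, slow drive. We have not established synchronization at the particular parameters simulated in [3], where $\beta+\alpha=0.7$. For that junction with $\alpha\ge1.75$, Theorem 1 settles the question from a single time average of the uncoupled junction, unless that average lies in $[-\kappa,\kappa]$.
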